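\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[a4paper]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\dem}{\operatorname{dem}}

\begin{document}

\title{On Rectangle Visibility Representations of 1-plane Graphs:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a rectangle visibility representation (RVR), the vertices of a graph are axis-aligned rectangles and the edges are horizontal or vertical lines of sight. Biedl, Liotta and Montecchiani proved that a 1-plane graph has an embedding-preserving RVR exactly when it avoids three configurations, called B, W and T. They also showed how to find, in linear time, either one of these configurations or an RVR of quadratic area. We give a short proof of both statements. After a local change of the graph, the three configurations are captured by a single inequality on cycles. Euler's formula turns this inequality into Hall's condition for distributing the corners of the rectangles among the faces. Four rounds of graph search find such a distribution or a forbidden configuration. The proof needs no triangulation, no rectangular dual and no decomposition along separating pairs or triangles.
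\end{abstract}

% ==================================================================
\section{Introduction}
% ==================================================================

Visibility representations show the vertices of a graph as disjoint objects in the plane and the edges as unobstructed segments between them. Horizontal bars and vertical segments are enough for all planar graphs~\cite{TT86,Wis85}. With axis-aligned rectangles and segments in both directions one obtains \emph{rectangle visibility representations} (RVRs), in which edges may cross. Recognizing the graphs that have an RVR is NP-hard~\cite{She96}, but the problem becomes tractable once enough of the topology is prescribed~\cite{BLM,SW03}.

Biedl, Liotta and Montecchiani~\cite{BLM} settled the case of 1-plane graphs, that is, embedded graphs in which no edge is crossed twice. Thomassen~\cite{Tho88} had shown that B- and W-configurations are the only obstacles to drawing such a graph with straight lines. The main result of~\cite{BLM} is that for RVRs there is exactly one more obstacle, the T-configuration, and that testing and drawing take linear time.

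The proof in~\cite{BLM}, which is the only one we know of, has many stages. The graph is planarized, triangulated and split into 4-connected components. Each component gets a carefully chosen special edge and is drawn through a rectangular dual~\cite{KH97}. The drawings are deformed so that they fit into one another, and deformed again to restore the crossings. Graphs that are not 3-connected need a further argument about multiple edges, and the test is a separate algorithm built on~\cite{CN85,HELP12}.

In this paper we replace all these stages by a counting argument. We enclose every crossing in a 4-cycle and give weights to the two sides of every edge. If there is no forbidden configuration, then the inner sides of every cycle weigh at least~4. By Euler's formula and Hall's theorem, the four corners of each rectangle can then be handed to incident faces so that every face has the angle sum of an orthogonal polygon. The same count yields a linear-time algorithm, which fails only by exhibiting a forbidden configuration. The one result from graph drawing that we use is Tamassia's theorem that consistent angles can be realized~\cite{Tam87}. The algorithm of~\cite{BLM} relies on it as well.

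Several ingredients are due to others. The proof of necessity, the 4-cycles around crossings, and the expansion of vertices into cycles in order to apply Tamassia's theorem all appear in~\cite{BLM}. Di Giacomo \emph{et al.}~\cite{DDE18} state the resulting supplies and demands explicitly, and solve the flow problem by general-purpose algorithms. Bernardi and Fusy~\cite{BF12} derive orientations of plane graphs from a girth bound by Euler's formula and a Hall-type criterion, and they treat one-sided cycle conditions in~\cite{BF14}; our Lemma~\ref{le:hall} is an argument of this kind. Bernardi, Fusy and Liang~\cite{BFL23} compute related orientations in linear time by induction on the girth parameter, using a spanning tree and its dual tree; our Lemma~\ref{le:round} shares this plan. Finally, Liotta, Montecchiani and Tappini~\cite{LMT18} apply Hall's theorem to 1-plane graphs for another purpose: they charge forbidden configurations to vertices and then call the algorithm of~\cite{BLM}. What we add is the weighting that reduces the characterization to a girth condition, and a direct algorithm for the weighted problem.

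\medskip
\noindent{\bf Paper structure.} Section~\ref{se:prelim} fixes the terminology and states the classical results that we use. Section~\ref{se:main} proves first the characterization and then the time and area bounds. Section~\ref{se:concl} closes with an open problem.

% ==================================================================
\section{Definitions and Basic Results}\label{se:prelim}
% ==================================================================

\subsection{Embedding-preserving Visibility Representations}

Our conventions are those of~\cite{BLM}. The input graph $G$ is simple. It is drawn so that two edges share at most one point, either a common end or a proper crossing. In particular, two crossing edges have four distinct ends. Turning every crossing into a node gives the \emph{planarization} of $G$. The \emph{embedding} of $G$ is the plane embedding of the planarization, including the choice of the outer face, and the \emph{faces} of $G$ are those of the planarization.

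An \emph{RVR} of $G$ represents the vertices by disjoint axis-aligned rectangles. Each edge is a horizontal or vertical segment that joins non-corner boundary points of the rectangles of its ends and meets no rectangle elsewhere. Such a segment can be thickened to a strip. Throughout, an RVR must \emph{preserve the embedding}: contracting every rectangle to a point gives back the embedding of~$G$.

\subsection{Topology-shape-metrics}

An \emph{angle} of a plane graph is the sector between two consecutive edges at a node. The following theorem is the compaction step of the topology-shape-metrics approach.

\begin{theorem}[Tamassia~\cite{Tam87}; see also Chapter~5 of~\cite{DETT99}]\label{th:tamassia}
Let $H$ be a connected simple plane graph with $m$ nodes, all of degree $2$, $3$ or $4$. Let each angle be given a value in $\{90^\circ,180^\circ,270^\circ\}$ such that
\begin{itemize}
\item the values around each node add up to $360^\circ$, and
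\item the number of $90^\circ$ angles minus the number of $270^\circ$ angles is $4$ in each inner face and $-4$ in the outer face.
\end{itemize}
Then $H$ has a crossing-free drawing with this embedding and these angles in which every edge is a horizontal or vertical segment. Such a drawing on an $O(m)\times O(m)$ integer grid can be computed in $O(m)$ time.
\end{theorem}

\subsection{Duality and matchings}

We use Euler's formula and two textbook facts about a connected plane multigraph $P$ and its dual $P^*$~\cite{Die17}. The cycles of $P$ correspond to the minimal edge cuts of $P^*$, and the edges outside a spanning tree of $P$ correspond to a spanning tree of $P^*$. We also use Hall's theorem~\cite{Hal35}: a bipartite graph with classes $A$ and $B$ of equal size has a perfect matching if every $A'\subseteq A$ has at least $|A'|$ neighbors.

% ==================================================================
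\section{Embedded 1-planar graphs}\label{se:main}
% ==================================================================

\subsection{Background}

From now on $G$ is a \emph{1-plane} graph with $n$ vertices, so each edge has at most one crossing. Let the edges $aa'$ and $bb'$ cross at $p$. We call the curve that runs along these edges from $a$ to $p$ and on to $b$ an \emph{elbow}, and we call $a'$ and $b'$ its \emph{far ends}. There are four elbows at each crossing.

A \emph{forbidden configuration} is a simple closed curve that has the far ends of all its elbows in its interior and consists of
\begin{itemize}
\item one elbow and one edge of $G$ (a \emph{B-configuration}), or
\item two elbows (a \emph{W-configuration}), or
\item three elbows (a \emph{T-configuration}).
\end{itemize}
As in~\cite{BLM}, the edge of a B-configuration may itself be crossed, and different elbows may have far ends in common.

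\subsection{Main result and outline}

We prove the following two theorems, which are Theorems~2 and~3 in the arXiv version of~\cite{BLM}. Neither makes any assumption on connectivity.

\begin{theorem}\label{th:char}
A 1-plane graph has an RVR if and only if it is free of B-, W- and T-configurations.
\end{theorem}

\begin{theorem}\label{th:algo}
Given a 1-plane graph with $n$ vertices, one can compute in $O(n)$ time either a forbidden configuration or an RVR on an integer grid of area $O(n^2)$.
\end{theorem}

Necessity in Theorem~\ref{th:char} is shown in Section~\ref{sse:nec} and sufficiency in Section~\ref{sse:suf}. The only step that is not already a linear-time construction is the use of Hall's theorem. Section~\ref{sse:test} replaces it by four rounds of graph search, and Section~\ref{sse:time} deduces Theorem~\ref{th:algo}.

\subsection{Proof of necessary condition}\label{sse:nec}

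This is the angle count of~\cite{BLM}, carried out on the inside of the configuration.

\begin{lemma}\label{le:nec}
If $G$ has an RVR, then it has no forbidden configuration.
\end{lemma}
\begin{proof}
A forbidden configuration with $k$ vertices and $c$ elbows has $(k,c)\in\{(2,1),(2,2),(3,3)\}$. In an RVR, its $k$ rectangles and the elbows or edges between them enclose a simple orthogonal polygon. The convex angles of this polygon are the $2k$ points where a segment attaches to a rectangle. Each elbow gives a reflex angle, because both of its edges continue from the crossing into the polygon. A simple orthogonal polygon has four more convex than reflex angles, so $c\le 2k-4$. This fails in all three cases.
\end{proof}

\subsection{Proof of sufficient condition}\label{sse:suf}

We may assume that $n\ge2$ and that the planarization is connected. Otherwise, in every face with several boundary components, join a vertex of one component to a vertex of each of the others by uncrossed edges. The new edges are bridges of the planarization, so they lie on no simple closed curve and create no forbidden configuration. They are deleted from the RVR at the end.

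\subsubsection{Kites and weights}

Around each crossing, draw a cycle of four new edges that closely follow its four elbows, and then erase the two crossing edges. The new cycle bounds an inner face, which we call a \emph{kite}. We add all four edges even if this creates parallel edges. The result is a connected loopless plane multigraph $P$ on the vertices of $G$. The faces of $P$ other than the kites are the faces of $G$, slightly shrunk.

Every edge of $P$ has two \emph{sides}, to which we give \emph{weights}; see Fig.~\ref{fi:weights}(a--b).
\begin{itemize}
\item An uncrossed edge of $G$ has weight $2$ on both sides.
\item An edge of a kite has weight $1$ on the side of the kite and weight $3$ on the other side.
\end{itemize}
Thus the two sides of any edge weigh $4$ together. The \emph{weight of a cycle} of $P$ is the total weight of its inner sides, that is, of those facing the bounded part of the plane. Cycles of length two are included. A cycle is \emph{light} if its weight is at most~$3$.

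\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.9]
\draw[thick] (-1,-1) rectangle (1,1);
\draw[dashed] (-1,-1)--(1,1);
\draw[dashed] (-1,1)--(1,-1);
\foreach \x in {-1,1} \foreach \y in {-1,1} {\fill (\x,\y) circle (2.5pt);}
\foreach \t in {0,90,180,270} {\node at (\t:0.75) {$1$}; \node at (\t:1.27) {$3$};}
\node at (0,-1.95) {(a)};
\draw[thick] (3.8,-1)--(3.8,1);
\fill (3.8,-1) circle (2.5pt);
\fill (3.8,1) circle (2.5pt);
\node at (3.55,0) {$2$};
\node at (4.05,0) {$2$};
\node at (3.8,-1.95) {(b)};
\node (v) at (7.6,-1.1) {$v$};
\node (e) at (6.4,0) {$e$};
\node (g) at (8.8,0) {$e'$};
\node (f) at (7.6,1.1) {$f$};
\draw[->,thick] (v)--(e);
\draw[->,thick] (v)--(g);
\draw[->,thick] (e)--(f);
\draw[->,thick] (g)--(f);
\node at (7.6,-1.95) {(c)};
\end{tikzpicture}
\caption{(a) A kite and its weights; the dashed edges are erased. (b) The weights of an uncrossed edge. (c) A face of the digraph $N$ of Section~\ref{ssse:regions}.}
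\label{fi:weights}
\end{figure}

\begin{lemma}\label{le:light}
If $P$ has a light cycle, then $G$ has a forbidden configuration.
\end{lemma}
\begin{proof}
Let $C$ be light. Since $P$ has no loops, the inner weights of $C$ are $(1,2)$, $(1,1)$ or $(1,1,1)$. Each edge of inner weight $1$ has its kite inside $C$.

Suppose first that each of these kites has only two vertices on $C$, as is always the case if $C$ has length two. Then the kites are distinct, and their other vertices lie strictly inside $C$. Replace each kite edge of $C$ by the elbow that it follows. This removes from the interior only thin strips that contain no vertices, so all far ends remain inside. We obtain a B-, W- or T-configuration, respectively.

Otherwise $C$ is a triangle $abc$ and, say, the kite $K$ at $ab$ also has the vertex $c$. Then $c$ is opposite in $K$ to $a$ or $b$, say to $a$. So $G$ has an edge $ac$ that runs through $K$, and hence inside $C$. The kite $K'$ at the edge $ca$ of $C$ differs from $K$, because $a$ and $c$ are consecutive on $K'$. Therefore $K'$ lies in the part of the interior of $C$ bounded by the edge $ac$ of $G$ and the edge $ca$ of $C$. Replacing the latter by its elbow gives a B-configuration.
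\end{proof}

\subsubsection{From corners to rectangles}

For a face $f$ of $P$, let $w(f)$ be the total weight of the sides that face $f$; a bridge contributes both of its sides. The \emph{demand} of $f$ is
\[
\dem(f)=\begin{cases} w(f)-4 & \text{if $f$ is an inner face,}\\ w(f)+4 & \text{if $f$ is the outer face.}\end{cases}
\]
Give every vertex four tokens, its \emph{corners}. A \emph{corner assignment} sends each corner to a face incident to its vertex, so that every face $f$ receives exactly $\dem(f)$ corners. A face may receive several corners of the same vertex.

\begin{lemma}\label{le:draw}
If $P$ has a corner assignment, then $G$ has an RVR.
\end{lemma}
\begin{proof}
Kites have demand $0$, so all corners go to faces of $G$. In the planarization of $G$, replace each vertex $v$ of $G$ by a small cycle $C_v$ with empty interior and with one attachment node for each edge at $v$. For each corner of $v$ sent to a face $f$, insert a node on a part of $C_v$ that borders $f$. This gives a connected simple plane graph $H$. Choose its angles as follows. A corner has $90^\circ$ inside $C_v$ and $270^\circ$ outside. An attachment node has $180^\circ$ inside $C_v$ and twice $90^\circ$ outside. A crossing has four times $90^\circ$.

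The face inside $C_v$ has four angles of $90^\circ$ and none of $270^\circ$. Any other face of $H$ comes from a face $f$ of $G$. There, a side of weight $2$ accounts for two angles of $90^\circ$, at the ends of an edge. A side of weight $3$ accounts for three, at the ends and at the crossing of an elbow. So $f$ has $w(f)$ angles of $90^\circ$ and $\dem(f)$ angles of $270^\circ$, and Theorem~\ref{th:tamassia} applies. In the resulting drawing, each $C_v$ is an empty rectangle, edges attach away from its corners, and edges go straight through their crossings. This is an RVR of~$G$.
\end{proof}

\subsubsection{Regions}\label{ssse:regions}

Let $N$ be the digraph whose nodes are the vertices, edges and faces of $P$. It has an arc $v\to e$ for each end $v$ of an edge $e$. It also has a \emph{side-arc} $e\to f$ for each side of $e$, where $f$ is the face on that side. Side-arcs inherit the weights of the sides, and a bridge has two parallel side-arcs.

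A \emph{region} is a non-empty set $X$ of nodes such that no arc leaves $X$ and $X$ induces a connected subgraph of $N$, ignoring directions. Let $V_X$, $E_X$ and $F_X$ be the numbers of vertices, edges and faces in $X$, and put $\chi(X)=V_X-E_X+F_X$. Let $b(X)\ge0$ be the total weight of the side-arcs that enter $X$ from outside. Both side-arcs of an edge in $X$ end in $X$, and so
\begin{equation}\label{eq:weights}
\sum_{f\in X} w(f)=4E_X+b(X).
\end{equation}

\begin{lemma}\label{le:region}
Every region $X$ has $\chi(X)\le 2$. If $X$ does not contain the outer face, then $\chi(X)\le1$ and $P$ has a cycle of weight at most $b(X)$.
\end{lemma}
\begin{proof}
The faces and edges in $X$ form a non-empty subgraph $D$ of the dual $P^*$. If $v$ is a vertex in $X$, then all edges and faces around $v$ are in $X$, so $D$ contains the whole boundary walk of the face of $P^*$ that holds $v$. It follows that $D$ is connected and that each vertex in $X$ is the only vertex of $P$ in its face of $D$. Thus $D$ has at least $V_X$ faces, and Euler's formula gives $\chi(X)\le2$.

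Now let the outer face not be in $X$. Then a vertex on the outer face is not in $X$ either. It lies in a further face of $D$, whence $\chi(X)\le1$. Delete the nodes of $D$ from $P^*$, and let $Y$ be the component that contains the outer face. Every other component is adjacent to $D$, so $P^*-Y$ is connected. Hence the edges leaving $Y$ form a minimal cut of $P^*$, that is, a cycle $C$ of $P$. Each edge of $C$ has a face of $Y$ on its outer side, so the edge is not in $X$, and it has a face of $X$ on its inner side. All inner sides of $C$ are therefore counted in $b(X)$.
\end{proof}

\subsubsection{Assigning the corners}

\begin{lemma}\label{le:hall}
If $P$ has no light cycle, then it has a corner assignment.
\end{lemma}
\begin{proof}
Let $X$ be a region, and let $\delta$ be $1$ if $X$ contains the outer face and $0$ otherwise. By~\eqref{eq:weights},
\begin{equation}\label{eq:hall}
\sum_{f\in X}\dem(f)\;=\;4V_X+\bigl(b(X)+8\delta-4\chi(X)\bigr)\;\ge\;4V_X .
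\end{equation}
The inequality holds by Lemma~\ref{le:region}: either $\delta=1$ and $\chi(X)\le2$, or $b(X)\ge4$ and $\chi(X)\le1$. Taking a single face for $X$ shows that no demand is negative. Taking all nodes, so that $b(X)=0$ and $\chi(X)=2$, shows that the demands add up to $4n$.

Create $\dem(f)$ slots in each face $f$, and join each of the $4n$ corners to all slots in the faces at its vertex. Consider any set of corners, and let $U$ be the set of their vertices. The set $U$ together with its incident edges and faces is a disjoint union of regions. By~\eqref{eq:hall}, these faces have at least $4|U|$ slots. So Hall's condition holds, and a perfect matching is a corner assignment.
\end{proof}

If $G$ has no forbidden configuration, then Lemmas~\ref{le:light}, \ref{le:hall} and~\ref{le:draw}, in this order, give an RVR. Together with Lemma~\ref{le:nec}, this proves Theorem~\ref{th:char}.

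\subsection{Testing Algorithm}\label{sse:test}

We now compute a corner assignment in four rounds, each of which adds one corner per vertex. A \emph{flow} puts a non-negative integer on every arc of $N$. The \emph{balance} of a node is its outflow minus its inflow. For $d\in\{0,\dots,4\}$, a \emph{$d$-flow} is a flow with the following balances.
\begin{center}
\begin{tabular}{cccc}
vertex & edge & inner face $f$ & outer face $f$\\ \hline
$d$ & $4-d$ & $d-w(f)$ & $-d-w(f)$
\end{tabular}
\end{center}
We get a $0$-flow by putting on each side-arc its weight, and $0$ on all other arcs. A $4$-flow splits into unit paths $v\to e\to f$, of which four start at each vertex $v$ and $\dem(f)$ end at each face $f$. These paths form a corner assignment.

\begin{lemma}\label{le:round}
Given a $d$-flow with $0\le d\le3$, one can find either a light cycle or a $(d+1)$-flow in time linear in the size of $P$.
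\end{lemma}
\begin{proof}
Search $N$ starting from the outer face. The search may traverse any arc backwards, and it may traverse an arc forwards if the flow on it is positive.

Suppose that some node is not reached, and let $X$ be a connected component of the subgraph induced by the unreached nodes. No arc leaves $X$, so $X$ is a region, and it does not contain the outer face. The arcs entering $X$ carry no flow, so the balances in $X$ add up to $0$. By~\eqref{eq:weights} this reads
\[
0=dV_X+(4-d)E_X+dF_X-\bigl(4E_X+b(X)\bigr)=d\,\chi(X)-b(X).
\]
Lemma~\ref{le:region} now gives $b(X)\le d\le3$ and a light cycle, which its proof finds by one search in $P^*$.

Otherwise the search yields a spanning tree $S$ of $N$, rooted at the outer face. Draw $N$ in the plane by placing a node on each edge and in each face of $P$. The faces of $N$, which we call \emph{wedges}, correspond to the angles of $P$. The wedge at a vertex $v$, between consecutive edges $e,e'$ in a face $f$, is bounded by $v\to e\to f$ and $v\to e'\to f$; see Fig.~\ref{fi:weights}(c). (If $v$ has degree $1$, then $e=e'$.) The arcs outside $S$ form a spanning tree of the dual of $N$. Root this tree at a wedge in the outer face of $P$, and match every other wedge with the arc that separates it from its parent. Then every arc outside $S$ is matched with exactly one wedge, which it borders. Change the flow as follows.
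\begin{enumerate}
\item[(a)] Subtract $1$ on every arc of $S$ that the search traversed forwards.
\item[(b)] For every wedge matched with a side-arc $e\to f$, add $1$ on $v\to e$, where $v$ is the vertex of the wedge.
\item[(c)] Add $1$ along one path $v\to e\to f$ on the boundary of the root wedge.
\end{enumerate}
Step (a) concerns only arcs with positive flow, so the result is again a flow. We check that each balance changes by the right amount.

\emph{Faces.} All arcs at a face point towards it, so (a) affects only the arc from its parent in $S$. Hence the balance of each inner face rises by $1$. The balance of the outer face drops by $1$, due to~(c).

\emph{Edges.} A side-arc of $e$ lowers the balance of $e$ by $1$ through (a) if it joins $e$ to a child in $S$, and through (b) if it is not in $S$. If the parent of $e$ is a face, this applies to exactly one of the two side-arcs. If the parent is a vertex, it applies to both, but (a) also removes one unit of inflow. Step (c) has no net effect. In both cases the balance drops by $1$.

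\emph{Vertices.} A vertex $v$ has as many wedges as arcs. Let $s$ of these arcs be in $S$. All of them except the one to the parent of $v$ were traversed forwards, so (a) lowers the balance by $s-1$. The arcs at $v$ outside $S$ are matched with wedges at $v$, which leaves $s$ wedges at $v$. Each of these is matched with a side-arc or is the root, so it raises the balance by $1$ through (b) or (c). In total the balance rises by $1$.

We have thus obtained a $(d+1)$-flow, using one search in $N$ and one in its dual.
\end{proof}

\subsection{Area and run-time considerations}\label{sse:time}

Deleting one edge at each crossing leaves a planar graph with at least half of the edges, so $G$ has $O(n)$ edges and crossings. The bridges added at the start of Section~\ref{sse:suf} and the graphs $P$, $N$ and $H$ therefore have size $O(n)$, and they are built by walking along the faces in $O(n)$ time.

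Start from the $0$-flow and apply Lemma~\ref{le:round} up to four times. If a round returns a light cycle, then the proof of Lemma~\ref{le:light} reads off a forbidden configuration from at most three kites, and by Lemma~\ref{le:nec} there is no RVR. Otherwise we obtain a $4$-flow and hence a corner assignment. Lemma~\ref{le:draw} turns it into an RVR, which by Theorem~\ref{th:tamassia} takes $O(n)$ time and uses an $O(n)\times O(n)$ grid. This proves Theorem~\ref{th:algo}. It also proves Theorem~\ref{th:char} again, so a reader who wants both theorems may skip Lemma~\ref{le:hall}.

% ==================================================================
\section{Conclusions and Open Problems}\label{se:concl}
% ==================================================================

We have shown that the theorem of Biedl, Liotta and Montecchiani comes down to a girth condition: a 1-plane graph has an RVR exactly when every cycle of $P$ has weight at least $4$. This also explains the list of obstacles. The B-, W- and T-configurations come from $1+2$, $1+1$ and $1+1+1$, the only sums of two or more positive integers that stay below $4$.

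It is asked in~\cite{BLM} whether there is a similar characterization when edges may be crossed more than once. Lemmas~\ref{le:region}--\ref{le:round} use only that the weights are non-negative integers and add up to $4$ on each edge. If a whole cluster of crossings is enclosed by new edges, then an edge that follows a boundary path with $j$ crossings should get the weights $2+j$ and $2-j$, and the second is negative for $j\ge3$. Can the argument be extended to such weights, at least for graphs with two crossings per edge?

\begin{thebibliography}{99}\small

\bibitem{BF12}
O.~Bernardi and \'E.~Fusy.
Schnyder decompositions for regular plane graphs and application to drawing.
\emph{Algorithmica}, 62:1159--1197, 2012. arXiv:1007.2484.

\bibitem{BF14}
O.~Bernardi and \'E.~Fusy.
Unified bijections for planar hypermaps with general cycle-length constraints.
arXiv:1403.5371, 2014.

\bibitem{BFL23}
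O.~Bernardi, \'E.~Fusy, and S.~Liang.
Grand Schnyder woods.
arXiv:2303.15630, 2023.

\bibitem{BLM}
T.~Biedl, G.~Liotta, and F.~Montecchiani.
On visibility representations of non-planar graphs.
In \emph{SoCG 2016}, volume 51 of \emph{LIPIcs}, pages 19:1--19:16, 2016. arXiv:1511.08592.
Journal version: Embedding-preserving rectangle visibility representations of nonplanar graphs.
\emph{Discrete Comput. Geom.}, 60:345--380, 2018.

\bibitem{CN85}
N.~Chiba and T.~Nishizeki.
Arboricity and subgraph listing algorithms.
\emph{SIAM J. Comput.}, 14(1):210--223, 1985.

\bibitem{DETT99}
G.~Di~Battista, P.~Eades, R.~Tamassia, and I.~G. Tollis.
\emph{Graph Drawing: Algorithms for the Visualization of Graphs}.
Prentice-Hall, 1999.

\bibitem{DDE18}
E.~Di~Giacomo, W.~Didimo, W.~S. Evans, G.~Liotta, H.~Meijer, F.~Montecchiani, and S.~K. Wismath.
Ortho-polygon visibility representations of embedded graphs.
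\emph{Algorithmica}, 80(8):2345--2383, 2018.

\bibitem{Die17}
R.~Diestel.
\emph{Graph Theory}. Springer, 5th edition, 2017.

\bibitem{Hal35}
P.~Hall.
On representatives of subsets.
\emph{J. London Math. Soc.}, 10:26--30, 1935.

\bibitem{HELP12}
S.-H. Hong, P.~Eades, G.~Liotta, and S.-H. Poon.
F\'ary's theorem for 1-planar graphs.
In \emph{COCOON 2012}, pages 335--346, 2012.

\bibitem{KH97}
G.~Kant and X.~He.
Regular edge labeling of 4-connected plane graphs and its applications in graph drawing problems.
\emph{Theoret. Comput. Sci.}, 172:175--193, 1997.

\bibitem{LMT18}
G.~Liotta, F.~Montecchiani, and A.~Tappini.
Ortho-polygon visibility representations of 3-connected 1-plane graphs.
In \emph{GD 2018}. arXiv:1807.01247.

\bibitem{She96}
T.~C. Shermer.
On rectangle visibility graphs III: External visibility and complexity.
In \emph{CCCG 1996}, pages 234--239, 1996.

\bibitem{SW03}
I.~Streinu and S.~Whitesides.
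Rectangle visibility graphs: Characterization, construction, and compaction.
In \emph{STACS 2003}, pages 26--37, 2003.

\bibitem{Tam87}
R.~Tamassia.
On embedding a graph in the grid with the minimum number of bends.
\emph{SIAM J. Comput.}, 16(3):421--444, 1987.

\bibitem{TT86}
R.~Tamassia and I.~G. Tollis.
A unified approach to visibility representations of planar graphs.
\emph{Discrete Comput. Geom.}, 1:321--341, 1986.

\bibitem{Tho88}
C.~Thomassen.
Rectilinear drawings of graphs.
\emph{J. Graph Theory}, 12(3):335--341, 1988.

\bibitem{Wis85}
S.~K. Wismath.
Characterizing bar line-of-sight graphs.
In \emph{SoCG 1985}, pages 147--152, 1985.

\end{thebibliography}

\end{document}
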